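\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\Ex}{\mathbf E}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Diag}{\mathrm{Diag}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Absence of ballistic transport]{Absence of ballistic transport at all couplings for multidimensional operators with monotone quasiperiodic potentials}
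\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the operators
$$
(H(x)\psi)(n)=(\Delta\psi)(n)+\lambda v(x+n\cdot\alpha)\psi(n),\qquad n\in\Z^d,
$$
have zero asymptotic velocity in every dimension $d$, for every $\lambda>0$ and every rationally independent frequency vector $\alpha$, if $v$ is $1$-periodic and is increasing and bi-Lipschitz on $[0,1)$. For arbitrary $\alpha$, the velocity vanishes precisely in the directions orthogonal to all periods of the potential. The resulting bound $o(t^2)$ on the mean square displacement cannot be improved in this generality.
\end{abstract}
\maketitle

\section{Introduction}

An electron in a perfect crystal moves ballistically: its mean square displacement grows like $t^2$ \cite{AK}. This behavior is robust enough to survive the loss of periodicity. It persists for small smooth quasiperiodic potentials in dimension one \cite{GeK}, and at high energies for large classes of trigonometric quasiperiodic potentials in the plane \cite{KLSS} and in all higher dimensions \cite{KaPS}. On the line, however, it depends delicately on the regularity of the sampling function. Damanik and Killip \cite{DK} showed that one jump, however small, makes the potential non-deterministic, so that by Kotani theory there is no absolutely continuous spectrum at any coupling.

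Does a jump have a comparable effect in dimension $d\ge2$? The one-dimensional argument gives no indication. Kotani theory is not available, and a wave on $\Z^d$ can go around a defect, while on $\Z$ it has to go through. The other standard way to exclude ballistic motion is to prove localization first \cite{Simon}. Among discontinuous potentials, this has been most successful for those that are monotone on the period, such as the sawtooth $v(x)=\{x\}$. For $d=1$ and Diophantine frequencies they are localized at all couplings \cite{JK}; see \cite{JLS,JS} for recent developments. For $d\ge2$, with the exception of the unbounded and exactly solvable Maryland model \cite{FP}, localization is known only when the coupling is large, with a threshold depending on the Diophantine constants \cite{BLS,CSZ,KPS1,CSW,KPS2}. There is no reason to expect it at small coupling, where for $d\ge3$ even independent random potentials are now reported to have absolutely continuous spectrum \cite{OAI}. To our knowledge, it was not known for any bounded monotone $v$ whether the motion on $\Z^d$, $d\ge2$, is ballistic at small coupling.

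Here we show that it never is. We consider the operators on $\ell^2(\Z^d)$
\begin{equation}\label{H}
(H(x)\psi)(n)=\sum_{m\in\Z^d}a_m\psi(n+m)+\lambda v(x+n\cdot\alpha)\psi(n),\qquad x\in\T=\R/\Z,
\end{equation}
where $\alpha\in\R^d$, $\lambda>0$, the hopping satisfies
\begin{equation}\label{hop}
a_{-m}=\overline{a_m},\qquad \sum_m|m|^2|a_m|<\infty,
\end{equation}
and $v$ is a $1$-periodic function such that, for some $0<\gamma\le\Gamma$,
\begin{equation}\label{mon}
\gamma(y-x)\le v(y)-v(x)\le\Gamma(y-x),\qquad 0\le x<y<1.
\end{equation}
The Schr\"odinger case is $a_m=1$ for $|m|=1$ and $a_m=0$ otherwise. We prove that the asymptotic velocity vanishes in each direction orthogonal to the periods of the potential (Theorem \ref{main}). In particular, if there are no periods, then the mean square displacement is $o(t^2)$. No condition on $\lambda$ and no Diophantine condition is needed, and nothing has to be known about the spectral type.

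The proof works with the Aubry dual of \eqref{H}, a one-dimensional chain whose hopping decays like the inverse of the distance. Its commutator with the position operator is a positive operator minus an operator of rank one. This forces the eigenvalues in a box of size $N$ to stay at distance at least $c/N$ from each other, for every quasimomentum. On the other hand, states with different velocities should cross as the quasimomentum varies. We turn this conflict into a proof by averaging Kohn's formula \cite{Kohn} for the second derivatives of the eigenvalues.

The difficulty is that the velocity is conserved on the infinite chain, whereas the argument needs it to be conserved in the box for times of order $N$ and longer. On this time scale the boundary is not a small perturbation. We overcome this by magnifying the chain near a typical eigenvalue. In the limit, a nontrivial conserved quantity would split the space into two parts, and the rank one term can act in only one of them. In the other part, position and energy satisfy the canonical commutation relation. That part alone then exhausts a sharp trace inequality, which leaves no room for the first one.

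Several ingredients have a history. That monotonicity with rank one jumps leads to linear repulsion of eigenvalues and to a Lipschitz integrated density of states was shown in \cite{JK}, for boxes in the original one-dimensional lattice. Lemma \ref{repulsion} is a dual form of this mechanism. For $v(x)=\{x\}$ the dual box is a Lax matrix of the Calogero--Moser system, whose rank one commutator and strong level repulsion are discussed in \cite{BGS}. Conjugating by an inner function to produce a rank one perturbation, as in Lemma \ref{rankone}, is a device familiar from the Lax operator of the Benjamin--Ono equation \cite{GK}. Finally, our result agrees with Levitov's prediction \cite{Lev} that hopping at the critical rate of decay destroys localization, here in momentum space.

\section{Preliminaries: asymptotic velocity and duality}\label{prelim}

\noindent{\bf Time averages.} Let $\cA$ be a von Neumann algebra with a faithful normal tracial state $\tau$, and let $|A|_2=\tau(A^*A)^{1/2}$. Given $L=L^*\in\cA$, put
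$$
\langle A\rangle_t=\frac1t\int_0^te^{isL}Ae^{-isL}\,ds,\qquad \cC=\{A\in\cA\colon [A,L]=0\}.
$$
By the mean ergodic theorem, $|\langle A\rangle_t-\cE A|_2\to0$ as $t\to\infty$, where $\cE$ is the trace preserving conditional expectation onto $\cC$. The map $\cE$ is positive, unital and $\cC$-linear on both sides, and it is an orthogonal projection for $|\cdot|_2$. It annihilates all commutators $[L,B]$ with $B\in\cA$. Note also that $A-\langle A\rangle_t$ is such a commutator for each $t$.

\smallskip\noindent{\bf The velocity.} For $w\in\R^d$, let $X_w$ be the operator of multiplication by $w\cdot n$. The commutator $\dot X_w=i[H(x),X_w]$ is bounded and does not depend on $x$. Therefore $e^{-itH(x)}$ preserves the domain of $X_w$, and on this domain
\begin{equation}\label{heis}
e^{itH(x)}X_we^{-itH(x)}=X_w+t\langle\dot X_w\rangle_t(x).
\end{equation}
The average here is taken with $L=H$ in the algebra $\cA_0$ of bounded measurable families $A(x)$ such that $A(x+m\cdot\alpha)=S_mA(x)S_m^{*}$, where $(S_m\psi)(n)=\psi(n+m)$. Its trace is $\tau_0(A)=\int_\T\langle\delta_0,A(x)\delta_0\rangle\,dx$. Define the mean square displacement in the direction $w$ by
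$$
M_w(t)=\int_\T\|X_we^{-itH(x)}\delta_0\|^2\,dx,
$$
and let $M(t)$ be the sum of $M_w(t)$ over the standard basis of $\R^d$. By \eqref{heis},
\begin{equation}\label{Mlim}
t^{-2}M_w(t)=|\langle\dot X_w\rangle_t|_2^2\longrightarrow|\cE\dot X_w|_2^2.
\end{equation}
The operator $\cE\dot X_w$ is the {\it asymptotic velocity} in the direction $w$.

\smallskip\noindent{\bf The dual operator.} From now on, $\lambda$ is absorbed into $v$ in all proofs. Consider the usual duality transformation (cf. \cite{GJLS})
$$
\Psi(x,n)\longmapsto\sum_{n\in\Z^d}e^{-2\pi in\cdot\theta}\,\Psi(y-n\cdot\alpha,n),
$$
which is unitary from $L^2(\T\times\Z^d)$ onto $L^2(\T^d\times\T)$. Identify $L^2(\T,dy)$ with $\ell^2(\Z)$ using the basis $e_k=e^{2\pi iky}$. Then $\int^\oplus H(x)\,dx$ becomes $\int^\oplus L(\theta)\,d\theta$, where
\begin{equation}\label{L}
L(\theta)_{kl}=\varepsilon(\theta+k\alpha)\delta_{kl}+\hat v(k-l),\qquad \varepsilon(\theta)=\sum_ma_me^{2\pi im\cdot\theta}.
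\end{equation}
By \eqref{hop}, $L(\theta)$ is twice continuously differentiable in norm. The operator $2\pi\dot X_w$ becomes $J(\theta)=\partial_wL(\theta)$, and the constant family $\delta_0$ becomes the constant family $e_0$. Hence
\begin{equation}\label{Mdual}
t^{-2}M_w(t)=\frac1{4\pi^2}\int_{\T^d}\|\langle J\rangle_t(\theta)e_0\|^2\,d\theta,
\end{equation}
where the average is now taken with $L=L(\theta)$.

Let $Ke_k=ke_k$. Let $D$ be the operator of multiplication by $v'(y)$, so that $D_{kl}=\widehat{v'}(k-l)$ and $\gamma\le D\le\Gamma$. Let $b=v(1-0)-v(0)$ be the size of the jump. Integration by parts gives
\begin{equation}\label{comm}
2\pi i(k-l)L(\theta)_{kl}=D_{kl}-b,\qquad k,l\in\Z.
\end{equation}
This identity is the only place where the form of the potential is used.

\section{Main results}

The {\it period lattice} of the potential is
$$
\Lambda=\{m\in\Z^d\colon m\cdot\alpha\in\Z\}.
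$$
Thus $\Lambda=\{0\}$ if and only if $1,\alpha_1,\dots,\alpha_d$ are rationally independent.

\begin{theorem}\label{main}
Assume \eqref{hop} and \eqref{mon}. Let $d\ge1$, $\lambda>0$ and $\alpha\in\R^d$ be arbitrary, and let $w\in\R^d$ be orthogonal to $\Lambda$. Then
$$
\lim_{t\to\infty}t^{-2}M_w(t)=0.
$$
Moreover, for almost every $x$ and all $\psi$ in the domain of $X_w$,
\begin{equation}\label{as}
\lim_{t\to\infty}t^{-1}\|X_we^{-itH(x)}\psi\|=0.
\end{equation}
\end{theorem}

Neither the condition on $w$ nor the form of the conclusion can be improved.

\begin{theorem}\label{sharp}
Consider the Schr\"odinger case of \eqref{H}, with $\lambda>0$ and $v$ satisfying \eqref{mon}.
\begin{enumerate}
\item If $w$ is not orthogonal to $\Lambda$, then $\lim_{t\to\infty} t^{-2}M_w(t)>0$.
\item Let $g(t)>0$ tend to zero as $t\to\infty$. Then for a dense $G_\delta$ set of rationally independent vectors $\alpha$ we have $\limsup_{t\to\infty}M(t)/(t^2g(t))=\infty$.
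\end{enumerate}
\end{theorem}

Together, the two theorems give

\begin{cor}\label{dich}
In the Schr\"odinger case, for every $d$ and every $\lambda>0$, the motion is ballistic, in the sense that $\lim t^{-2}M(t)>0$, if and only if the potential has a nonzero period.
\end{cor}

\begin{remark}
For $\Lambda=\{0\}$, Theorem \ref{main} says that the velocity--velocity correlation measure, defined in Section \ref{vanish}, has no mass at zero frequency. In physical terms, the Drude weight vanishes at all energies.
\end{remark}

\begin{remark}
We do not determine the spectral type for $d\ge2$ and small $\lambda$, nor the true growth rate of $M(t)$ for Diophantine $\alpha$. Our argument also uses that $v$ has exactly one jump per period and a strictly positive slope. It would be interesting to know whether Corollary \ref{dich} holds for step functions.
\end{remark}

Theorem \ref{main} is proved in Sections \ref{cov}--\ref{vanish}, and Theorem \ref{sharp} in Section \ref{periods}.

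\section{Covariant operators and their restrictions}\label{cov}

Fix $w\perp\Lambda$. The closure of $\{k\alpha\colon k\in\Z\}$ in $\T^d$ is the annihilator of $\Lambda$, so it contains $sw$ for all $s\in\R$. Fix a coset $\Theta$ of this closed subgroup, with its normalized Haar measure $d\theta$. The measure is invariant under $\theta\mapsto\theta+sw$, and it is invariant and ergodic under $\theta\mapsto\theta+\alpha$. If $\Lambda=\{0\}$, then $\Theta=\T^d$. Until further notice, integrals in $\theta$ are over $\Theta$.

Let $\cA$ be the von Neumann algebra of bounded measurable families $A(\theta)$, $\theta\in\Theta$, of operators on $\ell^2(\Z)$ such that $A(\theta+\alpha)_{kl}=A(\theta)_{k+1,l+1}$. Its trace is $\tau(A)=\int A(\theta)_{00}\,d\theta$, and $|A|_2^2=\int\|A(\theta)e_k\|^2d\theta$ for every $k$. The families $L$, $J$ and $D$ belong to $\cA$. In the notation of Section \ref{prelim}, put
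$$
Q=\cE J,\qquad Y=\cE D.
$$
Then $\gamma\le Y\le\Gamma$. Our goal is to show that $Q=0$.

\begin{lemma}\label{central}
The operator $Q$ commutes with every $A\in\cC$, and in particular with $Y$.
\end{lemma}
\begin{proof}
The family $A^s(\theta)=A(\theta+sw)$ belongs to $\cA$ and commutes with $L^s=L+sJ+O(s^2)$. Hence $[J,A^s]=-s^{-1}[L,A^s]+O(s)$ in norm, and so $\cE[J,A^s]=O(s)$. Translations are continuous in $L^2(\Theta;\ell^2(\Z))$, so $|A^s-A|_2\to0$ as $s\to0$. Thus $[Q,A]=\cE[J,A]=0$.
\end{proof}

For a large integer $N$, define the diagonal operators
$$
\kappa=K/N,\qquad \chi=\mathbf 1_{[-1,1]}(\kappa),\qquad r=(\kappa+i)^{-1},\qquad U=(\kappa-i)r=1-2ir.
$$
The operator $U$ is unitary, and $\|r\|_\HS^2\le1+\pi N$. We write $A_N$ for the restriction of $\chi A\chi$ to the range of $\chi$, which has dimension $2N+1$.

\begin{lemma}\label{folner}
Let $A,A^{(1)},\dots,A^{(p)}\in\cA$, and let $\phi$ be one of $\chi$, $r$, $r^*$. As $N\to\infty$,
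\begin{gather}
\int\|A\phi\|_\HS^2\,d\theta\le CN|A|_2^2,\qquad \int\|[A,\phi]\|_\HS^2\,d\theta=o(N),\label{fol1}\\
\int\Big|\frac{\tr(A^{(1)}_N\cdots A^{(p)}_N)}{2N+1}-\tau(A^{(1)}\cdots A^{(p)})\Big|\,d\theta\to0.\label{fol2}
\end{gather}
\end{lemma}
\begin{proof}
Let $\phi_k$ be the diagonal entries of $\phi$. The first integral in \eqref{fol1} equals $|A|_2^2\sum_k|\phi_k|^2$. The second equals
$$
\sum_mc_m\sum_k|\phi_{k+m}-\phi_k|^2,\qquad c_m=\int|A(\theta)_{m0}|^2d\theta.
$$
Here $\sum c_m=|A|_2^2$. The inner sum is $O(N)$ uniformly in $m$, and it is bounded in $N$ for each fixed $m$. This proves \eqref{fol1}.

By \eqref{fol1} and the Cauchy--Schwarz inequality, the trace norm of $(AB)_N-A_NB_N=\chi A(1-\chi)B\chi$ has integral $o(N)$ for $A,B\in\cA$. This reduces \eqref{fol2} to $p=1$, which is the ergodic theorem for the function $A(\theta)_{00}$.
\end{proof}

\section{Repulsion of eigenvalues and a trace inequality}

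Let $E_1(\theta)\le\dots\le E_{2N+1}(\theta)$ be the eigenvalues of $L_N(\theta)$, and let $\psi_j(\theta)$ be the corresponding orthonormal eigenvectors, extended by zero to $\Z$.

\begin{lemma}\label{repulsion}
For all $\theta$ and $j$, we have $E_{j+1}(\theta)-E_j(\theta)\ge\gamma/(2\pi N)$.
\end{lemma}
\begin{proof}
The span of $\psi_j$ and $\psi_{j+1}$ contains a unit vector $\psi$ whose coordinates add up to zero. Let $E=(E_j+E_{j+1})/2$. By \eqref{comm},
$$
\gamma\le\langle\psi,D\psi\rangle=\langle\psi,2\pi i[K,L_N-E]\psi\rangle\le4\pi N\|(L_N-E)\psi\|=2\pi N(E_{j+1}-E_j).\qedhere
$$
\end{proof}

Let $\cN(E)=\tau(\mathbf 1_{(-\infty,E]}(L))$ be the integrated density of states.

\begin{cor}\label{ids}
The function $\cN$ is Lipschitz with constant $\pi/\gamma$, and
\begin{equation}\label{count}
\int\max_j\Big|\frac j{2N+1}-\cN(E_j(\theta))\Big|\,d\theta\to0.
\end{equation}
\end{cor}
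\begin{proof}
By \eqref{fol2}, the normalized counting measure of $L_N(\theta)$ converges weakly to $d\cN$, in probability with respect to $\theta$. An interval of length $\ell$ contains at most $1+2\pi N\ell/\gamma$ eigenvalues, which gives the Lipschitz bound. Since $\cN$ is continuous, the distribution functions converge uniformly, again in probability. This is \eqref{count}.
\end{proof}

We now return to the infinite chain and magnify it near an energy $E\in\R$. Define
\begin{equation}\label{scaled}
h=N(L(\theta)-E),\qquad W=\pi^{-1}r^*Dr,\qquad G_t=(h-tW-i)^{-1},\qquad G=G_0.
\end{equation}
The operator $W$ is trace class, $\|W\|\le\Gamma/\pi$, and $W\ge\gamma\pi^{-1}r^*r$. Let $u\in\ell^2(\Z)$ be the vector with coordinates $u_k=(b/\pi)^{1/2}\,\overline{r_k}$.

\begin{lemma}\label{rankone}
We have
\begin{equation}\label{conj}
U^*hU=h-W+uu^*.
\end{equation}
In particular, $G_1-U^*GU$ has rank at most one, and the trace norm of $[L(\theta),U]$ is bounded uniformly in $N$ and $\theta$.
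\end{lemma}
\begin{proof}
A direct computation gives $1-\overline{U_k}U_l=2iN^{-1}(k-l)\overline{r_k}r_l$. Hence, by \eqref{comm},
$$
(h-U^*hU)_{kl}=2i(k-l)L_{kl}\,\overline{r_k}r_l=\pi^{-1}\overline{r_k}(D_{kl}-b)r_l,
$$
which is \eqref{conj}. The last claim follows because $\tr W$ and $\|u\|^2$ are both $O(N)$.
\end{proof}

The exact value of the constant in the next lemma will be essential.

\begin{lemma}\label{trace}
The positive operator $S=\int_0^1G_t^*WG_t\,dt$ satisfies $\tr S\le\pi$.
\end{lemma}
\begin{proof}
We use two standard facts about bounded self-adjoint $A$, $B$ and smooth $f$; see \cite{Sim2,Yaf}. If $B$ is trace class, then so is $f(A+B)-f(A)$, and its trace equals $\int_0^1\tr(Bf'(A+tB))\,dt$. If $B\ge0$ has rank one, then this trace also equals $\int f'(s)\xi(s)\,ds$, where the spectral shift function satisfies $0\le\xi\le1$.

Take $f=\arctan$. Then $G_tG_t^*=f'(h-tW)$, so that
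$$
\tr S=\tr\big(f(h)-f(h-W)\big).
$$
By \eqref{conj}, the operator $f(U^*hU)-f(h)=U^*f(h)U-f(h)$ is trace class. Its diagonal entries vanish, because $U$ is diagonal and unitary. Therefore
$$
\tr S=\tr\big(f(h-W+uu^*)-f(h-W)\big)\le\int_\R f'(s)\,ds=\pi.\qedhere
$$
\end{proof}

\section{Conserved quantities in a box}\label{box}

Choose $\theta\in\Theta$ and $j\in\{1,\dots,2N+1\}$ independently and uniformly at random, and denote the expectation by $\Ex$. In this section $\psi=\psi_j(\theta)$, and the operators \eqref{scaled} are taken at $E=E_j(\theta)$. The following theorem is the core of the paper.

\begin{theorem}\label{diag}
As $N\to\infty$, we have $\Ex\dist(Q_N\psi,\C\psi)^2\to0$.
\end{theorem}

The proof takes three lemmas. The first one says that, near a typical eigenvalue, elements of $\cA$ commute with the rescaled position, and $D$ may be replaced by its time average.

\begin{lemma}\label{errors}
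For every $A\in\cA$, the three quantities
$$
\Ex\|[A,r]G\|^2,\qquad\Ex\|[A,r^*]G\|^2,\qquad\Ex\|Gr^*(D-Y)rG\|^2
$$
tend to zero as $N\to\infty$.
\end{lemma}
\begin{proof}
By Lemma \ref{repulsion}, $\sum_j(1+N^2(s-E_j)^2)^{-1}\le C$ for all real $s$. Thus, for any family $B(\theta)$ that does not depend on $j$,
\begin{equation}\label{avg}
\Ex\|BG\|_\HS^2+\Ex\|GB\|_\HS^2\le\frac CN\int\|B(\theta)\|_\HS^2\,d\theta.
\end{equation}
The first two claims follow from \eqref{avg} and \eqref{fol1}.

For the third, write $D-Y=[L,B]+Z$, where $B\in\cA$ and $Z=\langle D\rangle_t-Y$. By \eqref{avg} and \eqref{fol1}, $\Ex\|Gr^*ZrG\|^2\le C|Z|_2^2$, which is arbitrarily small for large $t$. For fixed $t$ and $F=r^*Br$, we have
$$
Gr^*[L,B]rG=N^{-1}(FG-GF)-G[L,r^*]BrG-Gr^*B[L,r]G.
$$
The first term is $O(N^{-1})$ in norm. The other two tend to zero in mean square, by \eqref{avg} and \eqref{fol1} with $A=L$.
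\end{proof}

\begin{lemma}\label{dichotomy}
Let $P\in\cC$ be an orthogonal projection commuting with $Y$. Then
$$
\min\{\|rPG\|,\|r(1-P)G\|\}\to0\quad\text{in probability.}
$$
\end{lemma}
\begin{proof}
Suppose not. By Lemma \ref{errors}, there are $\delta>0$, a sequence $N\to\infty$ and points $(\theta_N,j_N)$ at which the minimum exceeds $\delta$, while the operators
\begin{equation}\label{five}
[P,r]G,\quad[P,r^*]G,\quad[Y,r]G,\quad[Y,r^*]G,\quad Gr^*(D-Y)rG
\end{equation}
tend to zero in norm. We may assume that the relations between $P$, $Y$ and $L$ that hold almost everywhere hold at each $\theta_N$.

\smallskip{\it Step 1: passing to the limit.} Fix a free ultrafilter on this sequence. Let $\cH$ be the corresponding ultrapower of $\ell^2(\Z)$, that is, the Hilbert space of bounded sequences of vectors with the limiting inner product, modulo null sequences. A bounded sequence of operators defines an operator on $\cH$, whose norm is the limit of the norms. This correspondence respects sums, products and adjoints. It also preserves the properties of having rank at most one, and of being positive with trace at most $\pi$; both are checked on finite families of vectors.

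For the rest of the proof, $G_t$, $r$, $U$, $W$, $D$, $Y$, $P$ and $S$ denote the resulting operators on $\cH$. We still have $S=\int_0^1G_t^*WG_t\,dt$, because the integrands are Lipschitz in $t$ uniformly in $N$. The operators \eqref{five} are now zero, whereas
\begin{equation}\label{nonzero}
rPG\ne0,\qquad r(1-P)G\ne0.
\end{equation}

Let $\Pi$ be the projection onto $\cH_1$, the closure of the range of $G$. Since $G-G^*=2iG^*G=2iGG^*$, the operator $G$ vanishes on $\cH_1^\perp$. On $\cH_1$ it equals $(h-i)^{-1}$ for some self-adjoint operator, possibly unbounded, which we again call $h$. Put $W_1=\Pi W\Pi$. The identities $G_t-G=tGWG_t=tG_tWG$ show that $G_t$ vanishes on $\cH_1^\perp$ and equals $(h-tW_1-i)^{-1}$ on $\cH_1$.

Both $P$ and $Y$ commute with $G$, and hence with $\Pi$. The vanishing of \eqref{five} means that, for $A=P$ and $A=Y$, the commutators $[A,r]$, $[A,r^*]$, $[A,U]$ and $[A,U^*]$ become zero when multiplied by $\Pi$ on either side, and that
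$$
W_1=\pi^{-1}\Pi r^*r\Pi\,Y.
$$
Consequently, $P$ commutes with $W_1$, $G_t$, $S$ and $U^*GU$.

\smallskip{\it Step 2: removing the rank one term.} By Lemma \ref{rankone}, the operator $G_1-U^*GU$ has rank at most one. It commutes with $P$, so it is annihilated either by $P$ or by $1-P$. Interchanging the two if necessary, we get
$$
PG_1=PU^*GU=U^*PGU.
$$
Let $\cK=P\cH_1$. The closures of the ranges of the two sides are $\cK$ and $U^*\cK$. Thus $\cK$ reduces $U$, and hence $r=(1-U)/2i$. It also reduces $h$ and $Y$. On $\cK$ the operator $Y$ commutes with $h$ and $U$, and the equality of resolvents above reads
$$
U^*hU=h-\pi^{-1}Yr^*r.
$$

\smallskip{\it Step 3: the commutation relation.} Consider the self-adjoint operator $p=Y^{-1}h$ on $\cK$. We have $U^*pU=p-\pi^{-1}r^*r$, so $U$ and $r$ preserve the domain of $p$. Since $Ur^*=r$, we obtain $[p,U]=-\pi^{-1}r^2$, that is, $i[p,r]=r^2/2\pi$. Therefore $r(s)=e^{isp}re^{-isp}$ solves the equation $\dot r=r^2/2\pi$ in the algebra of bounded operators on $\cK$. The spectrum of $r$ meets the real axis at most at $0$. By uniqueness of solutions,
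\begin{equation}\label{flow}
e^{isp}re^{-isp}=r\Big(1-\frac{s}{2\pi}r\Big)^{-1},\qquad s\in\R.
\end{equation}

It follows that $\cK_0=\cK\ominus\ker(r|_\cK)$ reduces $p$, as well as $r$ and $Y$. By \eqref{nonzero}, $\cK_0\ne\{0\}$. On $\cK_0$ the operator $y=r^{-1}-i$ is self-adjoint, since its Cayley transform is $U$, and \eqref{flow} becomes $e^{isp}ye^{-isp}=y-s/2\pi$. By the Stone--von Neumann theorem, we can identify $\cK_0$ with $L^2(\R,dy)\otimes\mathcal M$ for some Hilbert space $\mathcal M\neq\{0\}$, in such a way that $p=\frac i{2\pi}\partial_y$. The operator $Y$ commutes with $y$ and $p$, so $Y=1\otimes Y_0$. On $\cK_0$ we thus have
$$
W_1=\frac{Y_0}{\pi(1+y^2)},\qquad h-tW_1=e^{-2it\arctan y}\,(Y_0p)\,e^{2it\arctan y}.
$$

\smallskip{\it Step 4: saturation of the trace inequality.} Fix a unit vector $\mu\in\mathcal M$. The subspace $L^2(\R)\otimes\mu$ is invariant under multiplication by $e^{2it\arctan y}$, which commutes with $W_1$. Hence the trace of the compression of $G_t^*W_1G_t$ to this subspace does not depend on $t$. By Plancherel's theorem it equals
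$$
\int_\R\frac{dy}{\pi(1+y^2)}\cdot\int_\R\Big\langle\mu,\frac{Y_0}{1+Y_0^2\eta^2}\,\mu\Big\rangle\,d\eta=1\cdot\pi.
$$
Therefore $\tr(PSP)\ge\pi$. Since $\tr S\le\pi$ by Lemma \ref{trace}, we conclude that $(1-P)S(1-P)=0$. The integrand defining $S$ is positive and continuous in $t$, so $W^{1/2}G(1-P)=0$. As $W\ge\gamma\pi^{-1}r^*r$, this gives $r(1-P)G=0$, contrary to \eqref{nonzero}.
\end{proof}

It remains to check that a typical eigenvector of the box is visible in this limit: its energy on the infinite chain is within $O(1/N)$ of its eigenvalue.

\begin{lemma}\label{tight}
Let $g_m(h)=m(m-ih)^{-1}$. Then
$$
\lim_{m\to\infty}\limsup_{N\to\infty}\Ex\|\psi-g_m(h)\psi\|^2=0.
$$
\end{lemma}
\begin{proof}
Given $\delta>0$, choose $\varphi\in C_c^\infty(-1,1)$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-1+\delta,1-\delta]$. Write $\varphi$ also for the operator $\varphi(\kappa)$. Then
$$
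\sum_j\|(1-\varphi)\psi_j\|^2=\|(1-\varphi)\chi\|_\HS^2\le2\delta N+2.
$$
The operator $\varphi$ is a smooth function of $U$, so $\varphi=\sum_lc_lU^l$ with $\sum|lc_l|<\infty$ and $c_l$ independent of $N$. By Lemma \ref{rankone}, the trace norm of $[L,\varphi]$ is at most a constant $C_\delta$.

On the range of $\chi$ we have $L\varphi-\varphi L_N=[L,\varphi]$. By Duhamel's formula, the operator $T(t)=(e^{itL}\varphi-\varphi e^{itL_N})\chi$ has trace norm at most $C_\delta|t|$. Since $\|T(t)\|\le2$, we get $\|T(t)\|_\HS^2\le2C_\delta|t|$. Moreover, $\|T(Ns)\psi_j\|=\|(e^{ish}-1)\varphi\psi_j\|$. Summing over $j$, we obtain
$$
\Ex\|(e^{ish}-1)\psi\|^2\le C(\delta+N^{-1})+2C_\delta|s|.
$$
Finally, $g_m(h)=m\int_0^\infty e^{-ms}e^{ish}\,ds$, so the expectation in the lemma is at most $C(\delta+N^{-1})+2C_\delta/m$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{diag}.} Let $P$ be a spectral projection of $Q$. It belongs to $\cC$ and, by Lemma \ref{central}, commutes with $Y$. We have $\chi\le2r^*r$, and $\|(h-i)g_m(h)\|\le m$ for $m\ge1$. Therefore
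$$
\|P_N\psi\|\le\sqrt2\,\|rP\psi\|\le\sqrt2\,\big(m\|rPG\|+\|\psi-g_m(h)\psi\|\big),
$$
and the same holds with $1-P$ in place of $P$. Let first $N\to\infty$ and then $m\to\infty$. By Lemmas \ref{dichotomy} and \ref{tight},
$$
\dist(P_N\psi,\C\psi)\le\min\{\|P_N\psi\|,\|\psi-P_N\psi\|\}\to0
$$
in probability. The left side is bounded by $1$, so it tends to zero in mean square. The theorem follows, since $Q$ is a norm limit of linear combinations of its spectral projections.\qed

\section{Proof of Theorem \ref{main}: vanishing of the velocity}\label{vanish}

Write $J_{ij}=\langle\psi_i,J\psi_j\rangle$, and define the positive measures on $\R^2$
$$
\sigma_N=\frac1{2N+1}\int\sum_{i,j}|J_{ij}|^2\,\delta_{(E_i,E_j)}\,d\theta.
$$
They have mass at most $\|J\|^2$ and are supported in a fixed compact set. By \eqref{fol2}, they converge weakly to the velocity--velocity correlation measure $\sigma$, which is determined by
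$$
\int f(E)g(E')\,d\sigma=\tau\big(Jf(L)Jg(L)\big).
$$
This is the joint spectral measure of the vector $J\in L^2(\cA,\tau)$ for left and right multiplication by $L$. Its restriction to the diagonal $\Diag=\{E=E'\}$ is therefore the spectral measure of $Q=\cE J$. We regard this restriction as a measure $\nu$ on $\R$. Then
\begin{equation}\label{nu}
\nu(I)=\tau\big(Q^2\mathbf 1_I(L)\big)\le\|Q\|^2\int_I\cN'(E)\,dE,\qquad\nu(\R)=|Q|_2^2.
\end{equation}

\begin{lemma}\label{noloss}
The restrictions of $\sigma_N$ to $\Diag$ converge weakly to $\nu$. For every $\eta>0$,
\begin{equation}\label{near}
\limsup_{N\to\infty}\sigma_N\{0<|E-E'|\le\eta\}\le\sigma\{0<|E-E'|\le\eta\}.
\end{equation}
\end{lemma}
\begin{proof}
The eigenvalues are simple, so $\sigma_N(\Diag)=\Ex J_{jj}^2$. By \eqref{fol2},
$$
\Ex\langle J_N\psi,Q_N\psi\rangle\to\tau(JQ)=|Q|_2^2,\qquad\Ex\|Q_N\psi\|^2\to|Q|_2^2.
$$
By Theorem \ref{diag}, we may replace $Q_N\psi$ by $\langle\psi,Q_N\psi\rangle\psi$ in the first relation. The Cauchy--Schwarz inequality then gives
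$$
\liminf_{N\to\infty}\sigma_N(\Diag)\ge|Q|_2^2=\sigma(\Diag).
$$
Any weak limit point of $\sigma_N|_\Diag$ is supported on $\Diag$, is dominated by $\sigma$, and has mass at least $\sigma(\Diag)$. Hence it equals $\sigma|_\Diag$. To get \eqref{near}, subtract the mass of the diagonal from that of the closed set $\{|E-E'|\le\eta\}$.
\end{proof}

\begin{theorem}\label{Qzero}
We have $Q=0$.
\end{theorem}
\begin{proof}
By Lemma \ref{repulsion}, each $E_j$ is a $C^2$ function on $\T^d$. Perturbation theory gives
$$
\partial_wE_j=J_{jj},\qquad\partial_w^2E_j=\langle\psi_j,(\partial_wJ)\psi_j\rangle+2\sum_{i\ne j}\frac{|J_{ij}|^2}{E_j-E_i}.
$$
Let $f$ be the convolution of $\cN$ with a smooth probability density of compact support, so that $0\le f'\le\pi/\gamma$. Let $F'=f$. Define
$$
\Phi(\theta)=\sum_j\Big(\frac j{2N+1}E_j(\theta)-F(E_j(\theta))\Big),\qquad\beta_j(\theta)=\frac j{2N+1}-f(E_j(\theta)).
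$$
The measure $d\theta$ is invariant under translations along $w$, so $\int\partial_w^2\Phi\,d\theta=0$. Written out, this says
\begin{equation}\label{kohn}
\int\sum_jf'(E_j)J_{jj}^2\,d\theta=\int\Big(\sum_j\beta_j\langle\psi_j,(\partial_wJ)\psi_j\rangle+\sum_{i\ne j}|J_{ij}|^2\frac{\beta_j-\beta_i}{E_j-E_i}\Big)\,d\theta.
\end{equation}

The quotient $(\beta_j-\beta_i)/(E_j-E_i)$ is at most $\pi/\gamma$, by Lemma \ref{repulsion} and the monotonicity of $f$. If $|E_j-E_i|>\eta$, it is also at most $2\beta/\eta$, where $\beta=\max_j|\beta_j|$. Dividing \eqref{kohn} by $2N+1$, we obtain
$$
\int_\Diag f'\,d\sigma_N\le\frac\pi\gamma\,\sigma_N\{0<|E-E'|\le\eta\}+\Big(\|\partial_wJ\|+\frac{2\|J\|^2}\eta\Big)\int\beta\,d\theta.
$$
Let $N\to\infty$. By Lemma \ref{noloss} and \eqref{count},
$$
\int f'\,d\nu\le\frac\pi\gamma\,\sigma\{0<|E-E'|\le\eta\}+C_\eta\|f-\cN\|_\infty.
$$
Now shrink the mollifier. Then $f\to\cN$ uniformly, and $f'\to\cN'$ boundedly and almost everywhere, hence $\nu$-almost everywhere by \eqref{nu}. Letting $\eta\to0$ afterwards, we get $\int\cN'\,d\nu=0$. But \eqref{nu} also shows that $\cN'>0$ almost everywhere with respect to $\nu$. Thus $\nu=0$, and so $Q=0$.
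\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.} By Theorem \ref{Qzero}, $\int_\Theta\|\langle J\rangle_t(\theta)e_0\|^2d\theta\to0$ for every coset $\Theta$. Integrating over the cosets and using \eqref{Mdual} and dominated convergence, we obtain $t^{-2}M_w(t)\to0$.

For \eqref{as} we use Lance's ergodic theorem \cite{Lance}. It states that if an automorphism $\rho$ of a von Neumann algebra preserves a faithful normal state, then for every element $A$ the means $n^{-1}\sum_{k<n}\rho^k(A)$ converge almost uniformly to some element $\hat A$. That is, for each $\delta>0$ there is a projection $R$, on which the state exceeds $1-\delta$, such that
$$
\Big\|\Big(n^{-1}\sum_{k<n}\rho^k(A)-\hat A\Big)R\Big\|\to0.
$$
Apply this to $\cA_0$, with $\rho$ the conjugation by $e^{iH}$ and $A=\langle\dot X_w\rangle_1$. The means are $\langle\dot X_w\rangle_n$. They tend to zero in $|\cdot|_2$ by \eqref{Mlim}, so $\hat A=0$. Hence, for almost every $x$,
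$$
\limsup_{n\to\infty}\|\langle\dot X_w\rangle_n(x)\delta_0\|\le\|\dot X_w\|\,\|(1-R(x))\delta_0\|.
$$
The square of the right side has integral at most $\delta\|\dot X_w\|^2$, so the left side vanishes almost everywhere. By covariance, the same is true for every basis vector in place of $\delta_0$. The averages are uniformly bounded, and $\|\langle\dot X_w\rangle_t-\langle\dot X_w\rangle_{\lfloor t\rfloor}\|=O(1/t)$. Thus $\langle\dot X_w\rangle_t(x)\to0$ strongly for almost every $x$, and \eqref{as} follows from \eqref{heis}.\qed

\section{Proof of Theorem \ref{sharp}: motion along the periods}\label{periods}

Let $m\in\Lambda$ satisfy $w\cdot m\ne0$, and let $q=|m_1|+\dots+|m_d|$. The shift $S_m$ belongs to $\cA_0$ and commutes with $H$. By the Leibniz rule and cyclicity of the trace,
$$
\tau_0\big(S_m^*\,i[H^q,X_w]\big)=q\,\tau_0\big(S_m^*H^{q-1}\dot X_w\big)=q\,\tau_0\big(S_m^*H^{q-1}\,\cE\dot X_w\big).
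$$
The left side equals $i(w\cdot m)\int_\T\langle\delta_0,H(x)^q\delta_m\rangle\,dx$. The matrix element here is the number of shortest lattice paths from $0$ to $m$, which is positive. Thus $\cE\dot X_w\ne0$, and part (1) follows from \eqref{Mlim}.

For part (2), observe that $M(t)$ is continuous in $\alpha$ for fixed $t$. Indeed, suppose that $\alpha'\to\alpha$ and $x\notin\Z+\Z^d\cdot\alpha$. Then the potentials converge pointwise, so the operators converge strongly, and we can pass to the limit in \eqref{heis} and in the integral over $x$. Therefore the sets
$$
O_k=\{\alpha\colon M(t)>k\,t^2g(t)\text{ for some }t>k\},\qquad k=1,2,\dots,
$$
are open. By part (1) they contain all rational vectors, so they are dense. The rationally independent vectors also form a dense $G_\delta$ set, and its intersection with $\bigcap_kO_k$ has the required property.\qed

\end{document}
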